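\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb C}
\title{Sharp Growth Bound for Common Initial Data\\ of the Unified Soliton System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hirota forms of the KdV/mKdV/sinh-Gordon equations share the structure equation $D_x^2(f\cdot f-g\cdot g)=0$. Hayashi, Shigemoto and Tsukioka showed that their $N$-soliton solutions differ only in the time dependence.

We extend this unification to all entire solutions of the structure equation with growth at most $\exp(\sigma|x|^{3/2})$. Such a solution evolves holomorphically under KdV/mKdV if and only if it does so under sinh-Gordon, and both happen exactly when its potential is monodromy-free. This condition is automatic when $f$ and $g$ have no common zero. The KdV/mKdV solution exists for $|t|<{\rm const}/\sigma^2$. An infinite-soliton solution shows that the theorem fails under any weaker growth bound.

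We also prove a converse to the B\"acklund construction. Every monodromy-free solution in finite sums of exponentials, with arbitrary complex frequencies, is an $N$-soliton solution.
\end{abstract}

\section{Introduction}

The bilinear method and the B\"acklund transformation~\cite{Hirota} are the classical direct routes to $N$-soliton solutions, and the Sato theory~\cite{Sato,SW} explains why one $\tau$-function carries many time evolutions. In the same spirit, the spatial B\"acklund transformation is common to the positive and negative flows of the mKdV hierarchy~\cite{Gomes}.

Hayashi, Shigemoto and Tsukioka~\cite{HST} split each of the KdV/mKdV/sinh-Gordon equations into a common structure equation and a dynamical equation. With a common B\"acklund transformation they obtained $N$-soliton solutions which are the same for the three systems at $t=0$. Two questions remain. Which other solutions of the structure equation are initial data for all three systems? And does the structure equation really force the $N$-soliton form?

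The first question is a Cauchy problem outside the scope of the Cauchy--Kovalevskaya theorem, and its formal solution can diverge~\cite{JPS,Lysik}. The closest earlier work is due to Domrin~\cite{Domrin1,Domrin2}. He proved that a local holomorphic KdV solution exists exactly when the formal scattering data lie in the Gevrey class $1/3$, and that the solution is then monodromy-free and has a $\tau$-function entire in $x$. That criterion concerns the growth of infinitely many differential polynomials of the initial value. Sufficient conditions on the initial value itself are known for rational, simply periodic and elliptic potentials, where trivial monodromy implies the finite-gap property~\cite{DG,Chalykh,GUW}. The second question has been answered for polynomials~\cite{BC,AM} and for periodic functions~\cite{Chalykh,GUW}; see~\cite{LY,GM} for recent accounts.

In this paper we assume neither rationality nor periodicity. Theorem~1 answers the first question for all data of order at most $3/2$ and finite type, which is the class that Kovalevskaya's argument gives for the linear equation $u_t=u_{xxx}$. The main new tool is a nonlinear Cauchy inequality, derived in section~3, which converts the growth of the $\tau$-function into a Gevrey bound. The time evolutions are constructed in section~4. Theorem~2, in section~5, answers the second question for arbitrary complex frequencies. Theorem~3, in section~6, shows that the growth bound is optimal.

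\section{Hirota forms and their initial data}

\subsection{Structure equation}

Put $P=f+g$, $Q=f-g$, $w=\log(P/Q)$ and $v=w_x$. The structure equation is
\begin{equation}
D_x^2P\cdot Q=0\quad\Longleftrightarrow\quad(\log PQ)_{xx}+v^2=0.\label{st}
\end{equation}
By a \emph{pair} $(p,q)$ we mean a solution of Eq.(\ref{st}) in entire functions of $x$, neither identically zero. After a translation we may assume $p(0)q(0)\ne0$. The potentials
\[
u=-2(\log p)''=v^2-v',\qquad \tilde u=-2(\log q)''=v^2+v'
\]
are related through
\begin{equation}
(\partial+v)\psi=k\tilde\psi,\qquad(\partial-v)\tilde\psi=k\psi.\label{dirac}
\end{equation}
Indeed, this system gives $\tilde\psi''=(\tilde u+k^2)\tilde\psi$ and
\begin{equation}
\psi''=(u+k^2)\psi.\label{sch}
\end{equation}
The function $q/p$ solves Eq.(\ref{sch}) at $k=0$. We call $u$, or the pair, \emph{monodromy-free} if all solutions of Eq.(\ref{sch}) are meromorphic in $\CC$ for every $k$. The singular points are regular, so this is equivalent to trivial monodromy. We need three elementary facts.

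\begin{itemize}
\item[(i)] If $p,q$ vanish to orders $r,s$ at a point, the double pole in Eq.(\ref{st}) gives $(r-s)^2=r+s$. At a common zero, therefore, $|r-s|\ge2$.
\item[(ii)] If $p$ is entire and $-2(\log p)''$ is monodromy-free, then $p\psi$ is entire for every solution $\psi$. Indeed, a pole of $\psi$ of order $m$ at a zero of $p$ of order $r$ has $m(m+1)=2r$, so $m\le r$.
\item[(iii)] A pair without common zeros is monodromy-free. Near a zero of $p$ the potential $\tilde u$ is holomorphic, so for $k\neq0$ every $\psi=k^{-1}(\partial-v)\tilde\psi$ is meromorphic. The case $k=0$ follows by continuity of the monodromy.
\end{itemize}
With common zeros the property can fail (compare~\cite{DK}). The pair $p=x(x^3+1)^3$, $q=x^3(x^3+1)$ has $u=2x^{-2}-36x+\cdots$, and the term $-36x$ produces a logarithm in $\psi$.

\subsection{KdV/mKdV equation}

The dynamical equation is $(-D_t+D_x^3)f\cdot g=0$. Under Eq.(\ref{st}) it becomes
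\begin{equation}
(-D_t+D_x^3)P\cdot Q=0\quad\Longleftrightarrow\quad w_t=w_{xxx}-2w_x^3.\label{mk}
\end{equation}
Then $v$ solves the mKdV equation, and $u=-2(\log P)_{xx}=v^2-v_x$ solves the KdV equation $u_t-u_{xxx}+6uu_x=0$.

\subsection{sinh-Gordon equation}

The dynamical equations are $D_tD_xf\cdot g=fg$ and $D_tD_x(f\cdot f+g\cdot g)=0$, that is,
\begin{equation}
D_tD_xP\cdot P=-D_tD_xQ\cdot Q=\tfrac12(P^2-Q^2).\label{sg}
\end{equation}
They read $(\log P)_{xt}=(1-e^{-2w})/4$ and $(\log Q)_{xt}=(1-e^{2w})/4$. Hence $\theta=2w$ solves $\theta_{xt}=\sinh\theta$, and
\begin{equation}
\partial_t\left[(\log PQ)_{xx}+v^2\right]=0.\label{cons}
\end{equation}

\subsection{Common initial data}

We say that a pair \emph{evolves for} $|t|<T$ if Eq.(\ref{st}) and the dynamical equation have a solution $P,Q$ holomorphic on $\CC\times\{|t|<T\}$ with $P(x,0)=p$, $Q(x,0)=q$.

\begin{theorem}
Let $(p,q)$ be a pair with
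\[
\sigma=\limsup_{r\to\infty}\,r^{-3/2}\log\max_{|x|\le r}|p(x)|<\infty.
\]
The following are equivalent:
\begin{itemize}
\item[a)] the pair is monodromy-free;
\item[b)] it evolves under the KdV/mKdV equation for some $T>0$;
\item[c)] it evolves under the sinh-Gordon equation for some $T>0$.
\end{itemize}
They all hold if $p$ and $q$ have no common zero. When they hold, we can take $T=\infty$ in c) and $T=c_*/\sigma^2$ in b), where $c_*>0$ is an absolute constant. In particular $P,Q$ in b) are entire on $\CC^2$ if $\sigma=0$.
\end{theorem}

We show here that b) and c) each imply a). First, for either evolution,
\begin{equation}
\begin{gathered}
P(\cdot,t)\text{ and }Q(\cdot,t)\text{ have no common zero}\\
\text{for all but countably many }t.
\end{gathered}\label{generic}
\end{equation}
Otherwise the analytic set $P=Q=0$ contains a graph $x=x_0(t)$. Near a generic point of it, $w-\mu\log(x-x_0(t))$ is holomorphic for some integer $\mu$, and $|\mu|\ge2$ by (i). In Eq.(\ref{mk}) the term $2\mu(1-\mu^2)(x-x_0)^{-3}$ is then not cancelled. In $\theta_{xt}=\sinh\theta$ the left side has a pole of order at most 2 and the right side a pole of order at least 4. Both are impossible.

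Now take a small circle around a zero of $p$. By (iii) and (\ref{generic}), the monodromy along it is trivial for a sequence $t\to0$. By continuity it is trivial at $t=0$, which gives a).

\section{General estimate for monodromy-free potentials}

The equation
\begin{equation}
2FF''-F'^2-4(u+k^2)F^2=-4k^2\label{quad}
\end{equation}
has exactly two solutions $\pm F$ in formal power series in $1/k$. Here $F=\sum_{n\ge0}F_nk^{-2n}$ with $F_0=1$, $F_1=-u/2$, and each $F_n$, $n\ge1$, is a differential polynomial in $u$ without constant term. Differentiation gives
\begin{equation}
4F_{n+1}'=F_n'''-4uF_n'-2u'F_n.\label{len}
\end{equation}
The series $\sqrt F\exp(\pm k\int dx/F)$ solve Eq.(\ref{sch}). Conversely, if two solutions have $\Omega=\psi_+'\psi_--\psi_+\psi_-'\neq0$, then $2k\psi_+\psi_-/\Omega$ solves Eq.(\ref{quad}).

In this section $C$ denotes absolute constants, which may change from line to line.

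\begin{proposition}
Let $p$ be entire with $p(0)=1$, and let $u=-2(\log p)''$ be monodromy-free. Then every $p^2F_n$ is entire. If $L\ge1$ and $|p|\le e^L$ on $|x|\le24R$, then
\begin{equation}
|p^2F_n|\le e^{CL}\left(\frac{C(L+n)}R\right)^{2n}\quad\text{on }|x|\le R/4.\label{cauchy}
\end{equation}
\end{proposition}

The proof occupies the next three subsections. We build actual solutions on rectangles which avoid the poles, carry the bounds inside by the maximum principle, and finish with the Cauchy integral argument of Ramis and Sibuya~\cite{Sibuya}.

\subsection{Solutions on two rectangles}

By Jensen's formula, $p$ has at most $2L$ zeros $x_i$ in $|x|\le12R$. Landau's lemma~\cite[\S3.9]{Titchmarsh} gives $|p'/p-\sum(x-x_i)^{-1}|\le CL/R$ on $|x|\le6R$. By Cauchy's inequality,
\[
|u|\le2\sum|x-x_i|^{-2}+CL/R^2\qquad(|x|\le3R).
\]
Fix a unit complex number $\epsilon$ and put $y_i=\re(\bar\epsilon x_i)$. Remove from $[R,2R]$ the intervals $|y-y_i|<R/(8L)$. At least half of the length remains, and the integral of $\sum|y-y_i|^{-2}$ over the remainder is at most $32L^2/R$. So some $y\in[R,2R]$ has $\sum|y-y_i|^{-2}\le64L^2/R^2$.

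We take the corresponding lines $\re(\bar\epsilon x)=y$ for the eight values $\epsilon=e^{i\pi l/4}$. They form one rectangle parallel to the axes and one parallel to the diagonals. Both contain $|x|\le R$ and lie in $|x|\le3R$. On their boundaries
\[
|u|\le K^2,\qquad K=C_0L/R,
\]
with an absolute constant $C_0\ge1$.

Consider the eight sectors $S_j=\{|k|\ge4K,\ |\arg k-j\pi/4|\le\pi/8\}$. We use the first rectangle for odd $j$ and the second for even $j$. Then each unit side direction $\epsilon$ satisfies $|\re(k\epsilon)|\ge|k|/3$ on $S_j$. Thus $\re(kx)$ increases along both boundary paths from one corner to the opposite corner, and these corners depend only on $j$.

Let $\psi_+$ be the solution of Eq.(\ref{sch}) with the same value and derivative as $e^{kx}$ at the first corner. Let $\psi_-$ be defined by $e^{-kx}$ at the opposite corner. The function $\mu_+=\psi_+'/\psi_+-k$ obeys $\mu_+'=u-2k\mu_+-\mu_+^2$. Along either path, with arc length $s$,
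\[
\frac{d|\mu_+|}{ds}\le K^2-\frac23|k||\mu_+|+|\mu_+|^2 .
\]
The right side is negative at $|\mu_+|=K$, so $|\mu_+|\le K$ throughout. The same holds for $\mu_-=\psi_-'/\psi_-+k$ along the reversed paths. The paths have length at most $8R$, so on the whole boundary
\[
e^{-CL}\le|\psi_\pm e^{\mp kx}|\le e^{CL}.
\]
Trivial monodromy is used here: the two paths carry the same solution. The Wronskian $\Omega_j=\psi_+\psi_-(2k+\mu_+-\mu_-)$, fact (ii) and the maximum principle give
\begin{equation}
|\Omega_j|\ge|k|e^{-CL},\qquad|p\psi_\pm e^{\mp kx}|\le e^{CL}\quad(|x|\le R).\label{inside}
\end{equation}
Hence $H_j=2kp^2\psi_+\psi_-/\Omega_j$ is holomorphic and bounded by $e^{CL}$ for $|x|\le R$, $k\in S_j$.

\subsection{Jumps between the sectors}

Let $k$ lie on the ray $S_j\cap S_{j+1}$, and write $\phi_\pm$ for the solutions belonging to $S_{j+1}$. By Eq.(\ref{inside}), Cauchy's inequality and $|k|\ge1/R$,
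\[
|p^2\Wr(\psi_+,\phi_+)|\le|k|\,e^{CL+2\re(kx)}\qquad(|x|\le3R/4).
\]
Put $z=-5R\bar k/(8|k|)$. The three circles theorem with centre $z$ and radii $R/8$, $5R/8$, $5R$, together with $p(0)=1$, gives a point of $|x-z|\le R/8$ where $|p|\ge e^{-L}$. At this point $\re(kx)\le-|k|R/2$. The Wronskian is independent of $x$, so
\[
|\Wr(\psi_+,\phi_+)|\le|k|e^{CL-|k|R}.
\]
The same bound holds for $\Wr(\psi_-,\phi_-)$, using $-z$. Therefore, in
\[
\phi_+=\alpha\psi_++\beta\psi_-,\qquad\phi_-=\gamma\psi_++\delta\psi_-,
\]
we have $|\beta|,|\gamma|\le e^{CL-|k|R}$. Since $\Omega_{j+1}=(\alpha\delta-\beta\gamma)\Omega_j$,
\[
H_{j+1}-H_j=\frac{2kp^2}{\Omega_{j+1}}(\gamma\psi_+\phi_++\beta\psi_-\phi_-).
\]
With Eq.(\ref{inside}) this gives
\begin{equation}
|H_{j+1}-H_j|\le e^{CL-|k|R/2}\qquad(|x|\le R/4).\label{jump}
\end{equation}

\subsection{Bound for the coefficients}

Apply Cauchy's formula in $k$ to the eight sectors cut off at a large radius, and add the results. The outer arcs contribute a bounded function whose $k$-derivative tends to zero with growing radius, while the other integrals converge. So for $k$ inside $S_0$,
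\[
H_0(x,k)=h_0(x)+\frac1{2\pi i}\int_\Gamma\frac{J(x,l)}{l-k}\,dl .
\]
Here $\Gamma$ consists of the circle $|l|=4K$, where $J=\pm H_j$, and the eight rays, where $J=\pm(H_{j+1}-H_j)$.

For real $k\ge8K$ we have $|l-k|\ge k/3$ on $\Gamma$. Expanding the kernel gives an asymptotic expansion $H_0\sim\sum h_n(x)k^{-n}$ as $k\to+\infty$, uniform on $|x|\le R/4$. Its coefficients are holomorphic, $|h_0|\le e^{CL}$, and by Eq.(\ref{jump})
\[
|h_n|=\frac1{2\pi}\left|\int_\Gamma Jl^{n-1}dl\right|\le e^{CL}\left[(4K)^n+(n-1)!\,(2/R)^n\right]\qquad(n\ge1).
\]
The expansion can be differentiated in $x$, and $H_0/p^2$ solves Eq.(\ref{quad}). Hence $\sum h_nk^{-n}=\pm p^2F$. This gives Eq.(\ref{cauchy}). Since $R$ is arbitrary, $p^2F_n$ is entire, and Proposition~1 is proved.

\section{Construction of the time dependence}

We now assume a) of Theorem~1 and derive b) and c).

\subsection{KdV/mKdV equation}

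For $A>0$, let $\mathcal G_A$ be the set of series $\sum_{n\ge0}b_nk^{-n}$ with
\[
\limsup_{n\to\infty}\left(|b_n|/n!^{1/3}\right)^{1/n}\le A .
\]
Fix $\sigma'>\sigma$. For large $n$, Proposition~1 applies to $p/p(0)$ with $L=n$ and $24R=(n/\sigma')^{2/3}$. It bounds $F_n(0)$ and $F_n'(0)$ by a constant times $(C\sigma'^{2/3}n^{1/3})^{2n}$. Thus, with an absolute constant $C_1$,
\begin{equation}
F(0,k),\ F'(0,k)\in\mathcal G_A,\qquad A=C_1\sigma'^{2/3}.\label{gev}
\end{equation}
The passage from such a bound to a solution is the principle of Domrin~\cite{Domrin1,Domrin2}. We give a direct derivation, because we need both $\tau$-functions and the size of $T$.

For $A'>A$ the norm $\|b\|=\sum|b_n|A'^{-n}n!^{-1/3}$ is submultiplicative. Also $\sum_n\|k^{-n}b^n\|\le\sum_n(\|b\|/A')^nn!^{-1/3}<\infty$. So $\mathcal G_A$ is a ring in which series with nonzero constant term are invertible. It therefore contains
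\[
b(k)=\left.\frac{k+F'/2+vF}{kF}\right|_{x=0}=1+O(k^{-1}),
\]
whose even part is $1/F(0,k)$. Define two subspaces of $\CC((k^{-1}))$,
\[
W=\CC[k^2]\oplus kb\,\CC[k^2],\qquad\widetilde W=b\,\CC[k^2]\oplus k\,\CC[k^2].
\]
They satisfy $kW\subset\widetilde W$ and $k\widetilde W\subset W$.

Each has a basis of the form $k^j+\sum_{i\ge0}Z_{ij}k^{-i-1}$, $j\ge0$ (compare~\cite{BY}). For $W$ with $j$ even, and for $\widetilde W$ with $j$ odd, $Z_{ij}=0$. In the other cases write $j=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Then $Z_{ij}$ is the coefficient of $k^{-i-1}$ in $k^\varepsilon b\,[k^{2m}F(0,k)]_+$, where $[\ ]_+$ is the polynomial part. Indeed, this series has the correct leading term, and its other nonnegative powers have the opposite parity and can be subtracted. Thus $Z_{ij}=\sum_{l\le m}F_l(0)b_{i+j+1-2l}$. Using $(i+j)!\le2^{i+j}i!j!$,
\begin{equation}
|Z_{ij}|\le B(4A)^{i+j}(i!j!)^{1/3}.\label{aff}
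\end{equation}
Here and below $B$ denotes constants independent of the indices.

We use Sato's theorem~\cite{Sato,HB} in the following form. Let $W$ have a basis as above, and put $\xi=\sum t_nk^n$ with $t_1=x$. There is a formal series
\[
\tau(t)=\sum_\lambda\pi_\lambda s_\lambda(t),\qquad\pi_\varnothing=1,\quad\pi_\lambda=\pm\det(Z_{i_aj_b})_{a,b=1}^r ,
\]
where $s_\lambda$ is the Schur polynomial of the partition with Frobenius coordinates $(j_1,\dots,j_r|i_1,\dots,i_r)$, such that all Taylor coefficients in $t$ of
\[
\psi_W=e^\xi\,\tau^-/\tau,\qquad\tau^-=\tau\!\left(t_1-\tfrac1k,\ t_2-\tfrac1{2k^2},\ \dots\right),
\]
lie in $W$. We also note that a series $e^\xi O(k^{-1})$ with Taylor coefficients in $W$ vanishes, as its lowest order term in $t$ shows. Let $\tilde\tau$ belong to $\widetilde W$ in the same way.

\paragraph{Equations.} Put $y=\log\tau$, $\tilde y=\log\tilde\tau$, $w=y-\tilde y$, and let subscripts denote derivatives in $t_n$. By the vanishing property, $\psi_W$ and $\psi_{\widetilde W}$ satisfy Eq.(\ref{dirac}) with $v=w_1$. The first of these equations reads
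\[
k+w_1+y_1^--y_1=k\exp(w-w^-),
\]
and the second is obtained by exchanging $y$ and $\tilde y$. The order $k^{-1}$ gives $\mp w_2=(y+\tilde y)_{11}+w_1^2$ with both signs. So $w_2=0$, and Eq.(\ref{st}) holds. The order $k^{-2}$ then gives
\[
\tfrac12(y_{111}-y_{12})=\tfrac13w_3+\tfrac16w_{111}-\tfrac12w_1w_{11}+\tfrac16w_1^3 .
\]
Subtracting the exchanged equation leaves $4w_3=w_{111}-2w_1^3$. This is Eq.(\ref{mk}) with $t_3=4t$.

\paragraph{Initial values.} Take $\psi=\exp\int_0^x(k+F'/2)F^{-1}dx$ and $\tilde\psi=k^{-1}(\partial+v)\psi$, with the given $v=(\log p/q)'$. They solve Eq.(\ref{dirac}) with initial values $1$ and $b$. By induction their Taylor coefficients in $x$ lie in $W$ and $\widetilde W$. Both have the form $e^{kx}(1+O(k^{-1}))$, so they equal $\psi_W$ and $\psi_{\widetilde W}$ at $(x,0,0,\dots)$. Comparing the coefficients of $k^{-1}$ gives $y_1=\nobreak p'/p-\nu$ and $\tilde y_1=q'/q-\nu$ there, where $\nu=p'(0)/p(0)$. Hence
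\begin{equation}
P=p(0)e^{\nu x}\tau(x,0,4t,0,\dots),\qquad Q=q(0)e^{\nu x}\tilde\tau(x,0,4t,0,\dots)\label{PQ}
\end{equation}
is a formal solution with the required initial values.

\paragraph{Convergence.} Let $x$ range over a compact set, let $|t|\le T$, and write $e^{xk+4tk^3}=\sum g_nk^n$. Cauchy's inequality on $|k|=(n/12T)^{1/3}$ gives $|g_n|\le B(4T^{1/3})^nn!^{-1/3}$. Since the even times vanish, the Schur polynomials of hooks are $s_{(j|i)}=\sum_{l=0}^i(-1)^lg_{j+1+l}\,g_{i-l}$. Therefore
\[
|s_{(j|i)}|\le B(8T^{1/3})^{i+j}(i!j!)^{-1/3}.
\]
We apply Hadamard's inequality to $\pi_\lambda$ and to Giambelli's determinant $s_\lambda=\det(s_{(j_a|i_b)})$. By Eq.(\ref{aff}) the factorials cancel:
\[
|\pi_\lambda s_\lambda|\le r^rB^{2r}\vartheta^{\sum(i_a+j_a)},\qquad\vartheta=32AT^{1/3}.
\]
The $i_a$ are distinct, and so are the $j_a$. For $\vartheta<1$ the whole sum is thus bounded by
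\[
\sum_rr^rB^{2r}\vartheta^{r(r-1)}(1-\vartheta)^{-2r}<\infty .
\]
Letting $\sigma'\to\sigma$, we conclude that Eq.(\ref{PQ}) converges for all $x$ and $|t|<c_*/\sigma^2$, with $c_*=(32C_1)^{-3}$. This proves b).

\subsection{sinh-Gordon equation}

We use the series of Leznov and Saveliev~\cite{LS}; a loop group treatment of poles in such data is given in~\cite{DH}. First let $(p,q)$ have no common zero. No growth bound is needed in this case.

Near $x=0$ put $\eta_i=q^2/p^2$ for even $i$ and $\eta_i=p^2/q^2$ for odd $i$. With matrix units $e_{ij}$, $|i|,|j|\le M$, define
\[
X'=\Big(\sum\eta_ie_{i,i+1}\Big)X,\quad X(0)=1,\qquad Y=\exp\Big(s\sum e_{i+1,i}\Big).
\]
Let $\tau_j$ be the principal minor of $XY$ on the indices $\le j$. The derivative in $x$ replaces row $j$ by $\eta_j$ times row $j+1$. The derivative in $s$ replaces column $j$ by column $j+1$. So Jacobi's determinant identity gives
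\[
\tau_j\tau_{j,xs}-\tau_{j,x}\tau_{j,s}=\eta_j\tau_{j+1}\tau_{j-1}.
\]
By the Cauchy--Binet formula and the iterated integral expansion of $X$, the coefficient of $s^n$ in $\tau_j$ is, for all large $M$,
\begin{equation}
\sum_{|\lambda|=n}\frac{\dim\lambda}{n!}\sum_{\mathcal T}\ \int_{x>x_1>\dots>x_n>0}\ \prod_{m=1}^n\eta_{j+c(m)}(x_m)\,dx_m.\label{tab}
\end{equation}
Here $\mathcal T$ runs over the $\dim\lambda$ standard tableaux of shape $\lambda$, $c(m)$ is the content of the box containing $m$, and the order is taken along a path from $0$ to $x$. The limiting series satisfy $\tau_{j+2}=\tau_j$. Hence
\[
P=e^{xt/4}p\,\tau_0(x,-t/4),\qquad Q=e^{xt/4}q\,\tau_1(x,-t/4)
\]
formally solve Eq.(\ref{sg}), and by Eq.(\ref{cons}) also Eq.(\ref{st}).

Write $P=\sum P_nt^n$, $Q=\sum Q_nt^n$, and suppose that the coefficients below order $n$ are entire. By Eqs.(\ref{sg}) and (\ref{st}), the three functions
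\[
D_xP_n\cdot p,\qquad D_xQ_n\cdot q,\qquad D_x^2(P_n\cdot q+p\cdot Q_n)
\]
are entire. Where $q\ne0$, the second is a regular linear equation for $Q_n$, and then the third is one for $P_n$. Where $p\ne0$ the roles are exchanged. So $P_n,Q_n$ continue along every path, and they are entire.

Along a path avoiding the zeros of $pq$, put $\ell=\int\max(|\eta_0|,|\eta_1|)|dx|$. Since $\sum_{|\lambda|=n}(\dim\lambda)^2=n!$, Eq.(\ref{tab}) is bounded by $\ell^n/n!$. So the series converge for all $t$, uniformly on each circle $|x|=r$ free of zeros. By the maximum principle, $P$ and $Q$ are entire on $\CC^2$.

Finally let $(p,q)$ be as in a), possibly with common zeros. By b) and (\ref{generic}), it is a locally uniform limit of pairs without common zeros. The bounds just obtained are uniform along this sequence, and Montel's theorem gives an entire solution with data $(p,q)$. This proves c) and completes the proof of Theorem~1.

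\section{$N$-soliton solutions via the common B\"acklund transformation}

The $N$-soliton pairs of~\cite{Hirota,HST} are $(\tau_N^+,\tau_N^-)$, where
\begin{equation}
\tau_N^\pm=\sum_{I\subset\{1,\dots,N\}}(\pm1)^{|I|}\prod_{\substack{i,j\in I\\ i<j}}\left(\frac{a_i-a_j}{a_i+a_j}\right)^2\prod_{j\in I}e^{X_j},\qquad X_j=a_jx+c_j,\label{sol}
\end{equation}
and the $a_j^2$ are distinct and nonzero. Put $\kappa_j=a_j/2$ and $\varphi_j=e^{\kappa_jx}+\gamma_je^{-\kappa_jx}$, where the $\gamma_j\ne0$ parametrize the phases. Up to constants and a common exponential, $\tau_N^\pm$ are the Wronskians $\Wr(\varphi_1,\dots,\varphi_N)$ and $\Wr(\varphi_1',\dots,\varphi_N')$. By Crum's theorem~\cite{Crum} they are monodromy-free, and adding one $\varphi_j$ is the common B\"acklund transformation $D_x^2\hat\tau\cdot\tau=\frac14a_j^2\hat\tau\tau$.

An \emph{exponential sum} is a finite linear combination of functions $e^{\lambda x}$, $\lambda\in\CC$.

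\begin{theorem}
A pair of exponential sums is monodromy-free if and only if it equals $(\alpha e^{\nu x}\tau_N^+,\ \beta e^{\nu x}\tau_N^-)$ for some $N\ge0$ and constants $\alpha,\beta,\nu$. In particular, every pair of exponential sums without common zeros has this form.
\end{theorem}

Call $\alpha e^{\nu x}\Wr(\varphi_1,\dots,\varphi_N)$, $\alpha\neq0$, a soliton Wronskian. We prove the following claim: \emph{if $p$ is entire, $h=p^2$ is a nonzero exponential sum and $u=-2(\log p)''$ is monodromy-free, then $p$ is a soliton Wronskian.} The dimension count below adapts the argument for elliptic potentials in~\cite{SW}, and the descent follows the idea of~\cite{EK}. Put $E=k^2$.

\subsection{Rationality of $F$}

The frequencies of $h$ generate a free abelian group $\Lambda$ of finite rank. We regard $h$ as a Laurent polynomial in $\CC[\Lambda]$, with Newton polytope $\Pi\subset\Lambda\otimes\mathbb R$. Differentiation does not enlarge Newton polytopes. So $F_n=G/h^m$ for some $m$ and some $G\in\CC[\Lambda]$ with polytope in $m\Pi$.

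By Proposition~1, $hF_n$ is entire. Ritt's theorem~\cite{Ritt} states that an entire quotient of exponential sums is an exponential sum, so $hF_n$ is one. Separating the cosets of $\Lambda$ in $(hF_n)h^m=hG$ shows that its frequencies lie in $\Lambda$. Newton polytopes add under multiplication, so its polytope lies in $\Pi$. Thus all $hF_n$ lie in one finite-dimensional space, and there is a relation $\sum_{n=1}^Md_nF_n=0$ with $d_M=1$.

Put $S(E)=\sum d_nE^{n-1}$. The coefficient of $E^{-1}$ in $SF$ vanishes. The coefficients of $E^{-2},E^{-3},\dots$ follow from it by the recursion (\ref{len}). They tend to zero along a ray on which one term of $h$ dominates, because $u$ and its derivatives do. So they vanish one after another, and $\Phi=SF$ is a polynomial in $E$.

\subsection{Removing and restoring one soliton}

Choose a monic $S$ of least degree for which $\Phi=SF$ is a polynomial, and use induction on this degree. If it is zero, then $u=0$ and $p=\alpha e^{\nu x}$.

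Otherwise let $E_0=\kappa^2$ be a root of $S$. By minimality $\Phi_0=\Phi(\cdot,E_0)\not\equiv0$. Eq.(\ref{quad}) becomes
\begin{equation}
2\Phi\Phi''-\Phi'^2-4(u+E)\Phi^2=-4ES^2,\label{Phi}
\end{equation}
so $\chi=\sqrt{\Phi_0}$ solves Eq.(\ref{sch}) at $E_0$. By (ii), $\hat p=p\chi$ is entire, and $\hat p^2=h\Phi_0$ is an exponential sum.

With $s=\chi'/\chi$, the Darboux map $\psi\mapsto\psi'-s\psi$ shows that $\hat u=-2(\log\hat p)''$ is monodromy-free. This map multiplies Wronskians by $E_0-E$. Applied to the two formal solutions, it gives the series $\hat F$ of $\hat u$:
\[
\hat F=\frac{ES^2-(\Phi'/2-s\Phi)^2}{(E-E_0)S\Phi}.
\]
The numerator is divisible by $\Phi$, by Eq.(\ref{Phi}). It is also divisible by $(E-E_0)^2$, which is prime to $\Phi$. Hence $\hat FS/(E-E_0)$ is a polynomial. By induction $\hat p=\alpha e^{\nu x}\Wr(\varphi_1,\dots,\varphi_n)$.

Now $p/\hat p=1/\chi$ solves the equation for $\hat u$ at $E=\kappa^2$. By Crum's theorem $p=e^{\nu x}\Wr(\varphi_1,\dots,\varphi_n,\zeta)$, with $\zeta$ as follows.
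\begin{itemize}
\item If $\kappa^2\notin\{0,\kappa_1^2,\dots,\kappa_n^2\}$, then $\zeta$ is a combination of $e^{\pm\kappa x}$. If both terms occur, $p$ is a soliton Wronskian. If only one occurs, the same follows from
\[
\Wr(\varphi_1,\dots,\varphi_n,e^{\kappa x})=\pm e^{\kappa x}\Wr\big((\partial-\kappa)\varphi_1,\dots,(\partial-\kappa)\varphi_n\big).
\]
\item If $\kappa=0$ or $\kappa^2=\kappa_j^2$, then $\zeta=(\beta_0+\beta_1x)\zeta_0$, with $\zeta_0=1$ or $\zeta_0=\varphi_j'$ respectively. The function $U=\Wr(\varphi_1,\dots,\varphi_n,\zeta_0)$ is a nonzero multiple of $\Wr(\varphi_1',\dots,\varphi_n')$ or of $\Wr(\varphi_i:i\ne j)$, so it is a soliton Wronskian. The coefficient of $x^2$ in $p^2$ is $\beta_1^2e^{2\nu x}U^2$. Since $p^2$ is an exponential sum, $\beta_1=0$ and $p=\beta_0e^{\nu x}U$.
\end{itemize}
This proves the claim. For a monodromy-free pair of exponential sums, $p$ is therefore a soliton Wronskian. Since $q/p$ is a solution at $\kappa=0$, the second case shows that $q$ is a multiple of $e^{\nu x}\Wr(\varphi_1',\dots,\varphi_N')$. Theorem~2 follows.

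\section{An infinite-soliton solution without KdV/mKdV evolution}

\begin{theorem}
Let $\omega(r)>0$ tend to infinity, however slowly. There is a pair without common zeros such that
\[
\log\max_{|x|\le r}\max(|p|,|q|)\le\omega(r)r^{3/2}+1,
\]
which evolves under the sinh-Gordon equation for all $t$, but for which the KdV equation has no holomorphic solution near the origin with initial value $-2(\log p)''$.
\end{theorem}

We let $N\to\infty$ in Eq.(\ref{sol}); limits of this kind were studied in~\cite{GKZ}. Choose increasing real $a_j\ge2j$ so large that $\omega(r)\ge2j^2$ for $r\ge a_j^2/(2j)$. Put
\[
c_j=-a_j^3/j-\delta_j,\qquad0\le\delta_j\le1.
\]

\paragraph{Growth.} The products of squares in Eq.(\ref{sol}) lie in $(0,1]$. So $\tau_N^\pm$ converge to a pair $(p,q)$, bounded on $|x|\le r$ by $\prod(1+e^{a_jr+c_j})$. The factors with $r<a_j^2/(2j)$ contribute at most $\sum e^{-j}<1$ to the logarithm. If there are other factors, let $J$ be their largest index. Each contributes at most $1+\sqrt J\,r^{3/2}$, and their total is at most $2J^2r^{3/2}\le\omega(r)r^{3/2}$.

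\paragraph{Common zeros.} We choose the parameters inductively. Suppose that $\tau_i^\pm$ have no common zero for each $i<j$, and let $m_i>0$ be the minimum of $|\tau_i^+|+|\tau_i^-|$ on $|x|\le i$. Write $\tau_j^\pm=\tau_{j-1}^\pm\pm e^{-\delta_j}V^\pm$. Take $a_j$ so large that $|V^\pm|\le2^{-j-2}\min_{i<j}m_i$ on $|x|\le j$.

A common zero of $\tau_j^\pm$ is a zero of $\tau_{j-1}^+V^-+\tau_{j-1}^-V^+$. This function is independent of $\delta_j$, and it is not identically zero, as its lowest exponential shows. Each of its countably many zeros excludes at most one value of $\delta_j$. So we can choose $\delta_j$ such that $\tau_j^\pm$ have no common zero.

In the limit $|p|+|q|\ge m_i/2$ on $|x|\le i$. Thus $p,q$ have no common zero, and section~4.2 gives the sinh-Gordon evolution.

\paragraph{Divergence.} Replace $X_j$ by $X_j+a_j^3t$. For real $x$ and $t\le0$, the functions $\tau_N^+$ converge with all derivatives to a positive solution $\tau$ of $(-D_tD_x+D_x^4)\tau\cdot\tau=0$. With $y=\log\tau$ and $Y=y_{xx}=-u/2$, this equation is $y_{xt}=Y_{xx}+6Y^2$. Differentiating in $t$ and integrating from $x=-\infty$, where all derivatives of $y$ vanish, we obtain
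\[
y_{tt}=Y_{xt}+12YY_{xx}-6Y_x^2+48Y^3.
\]
The KdV equation determines the Taylor series of $u$ from its initial value. If a holomorphic solution existed, the Taylor series of $y(0,t)$, and hence that of $\tau(0,t)$, would therefore converge.

All terms of $\tau$ are positive, so the coefficient of $t^n$ in $\tau(0,t)$ is at least $a_j^{3n}e^{c_j}/n!$ for every $j$. For $n=\lceil-c_j\rceil\le2a_j^3/j$, this is at least $(j/(2e))^n$. The radius of convergence is zero, which proves Theorem~3.

\section{Summary and discussions}

The common description of the KdV/mKdV/sinh-Gordon systems extends from $N$-soliton solutions to all entire data of order at most $3/2$ and finite type. In this class the three systems have the same initial data, and these are selected by a local condition at the common zeros of $f$ and $g$. Under any weaker growth bound there are data with an entire sinh-Gordon evolution and no holomorphic KdV/mKdV evolution. Among exponential sums, the common B\"acklund transformation produces all the admissible data, up to trivial factors.

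Proposition~1 is not tied to the exponent $3/2$. If $p$ has order $\rho\ge1$ and finite type, the same choice $L=n$ gives $|F_n(0)|\le BA^{2n}(2n)!^{1-1/\rho}$ for some $A,B$. For $\rho=1$ the series $F(0,k)$ converges for large $k$.

Two problems are left open. We have not found the best constant $c_*$. Also, Theorem~3 shows that a growth bound alone cannot go further, but some faster growing data do evolve, for example elliptic solutions, whose $\tau$-functions have order two. A description of all such data must involve the distribution of the zeros as well.

\end{document}
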